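# The aging exponent of the spherical p-spin model

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the aging function of the spherical $p$-spin model by following the flow of heat across the plateau. The scaling equations at the plateau obey exact sum rules and a maximum principle. These give $C(t,t')=q\,(t'/t)^\nu$ in the aging regime, with a formula for $\nu$ that contains one unknown number. We bound this number on both sides, which fixes $\nu$ to within 25% for every $p\ge3$ and every temperature below the dynamic transition. The exponent diverges as $(T_c-T)^{-1}$. For $p=3$ at zero temperature we find $0.296\le\nu\le0.405$, while the published numerical value is $0.375$. The derivation is a matched asymptotic expansion under stated scaling and monotonicity assumptions.

## Introduction

A glass relaxes more slowly as it gets older. In the spherical $p$-spin model, Cugliandolo and Kurchan [1] showed that the slow part of the correlation is $q\,h(t')/h(t)$. Their asymptotic equations are invariant under time reparametrizations and leave the aging function $h$ free. Finding $h$ is known as the matching problem [2].

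Andreanov and Lefèvre [3] studied the crossover between the stationary and aging regimes, on time differences of order $t^\beta$. Similar crossovers had been analysed for a driven particle [4] and for $p=2$ [5]. They obtained $\ln h\propto t^{1-\mu}$ with $\mu$ expressed through $\beta$, which remained unknown. Their fits suggested $\mu<1$, whereas Kim and Latz [6] saw a crossover to simple aging, $h=t^\nu$.

At $T=0$, scaling arguments account for simple aging and for an excess energy decaying as $t^{-2/3}$ [7,8]. Folena and Zamponi [9] measured the decay exponent of the correlation for $p=3$ and asked whether it is related to that of the energy. Recent work gives the asymptotic energies of mixed models [10], but not the rate of aging. To our knowledge, no formula or bound for $\nu$ has been published.

In this Letter we obtain both. Let $x=T/T^*$ be the fluctuation-dissipation ratio of the aging regime and $a$ the exponent of the approach to the plateau. Our main result is that, for $p\ge 3$ and $0\le T<T_c$,

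$$
\nu=\frac{2a}{1+a}\,\frac{2-x}{p\,(1-x)(1+\theta)},\qquad
\frac{2-x}{16+2(1-x)(2-x)}\le\theta\le\frac{2+x}{4}. \tag{1}
$$

The number $\theta$ is defined by a scaling problem that does not contain $p$. The values $\mu=1$ and $\beta=1/(1+a)$ follow along the way.

We use the known link between dissipation and violations of the fluctuation-dissipation theorem (FDT) [11,12]. The idea of a constant energy flux through scales is borrowed from wave turbulence [13].

## The model

The spins satisfy $\sum_i\sigma_i^2=N$. The Hamiltonian is $H=-\sum_{i_1<\dots<i_p}J_{i_1\dots i_p}\sigma_{i_1}\cdots\sigma_{i_p}$, with centred Gaussian couplings of variance $p!/(2N^{p-1})$. From a random initial state the spins evolve by $\dot\sigma_i=b_i+\xi_i$, where $b_i=-\partial H/\partial\sigma_i-z\sigma_i$ and $\xi_i$ is white noise of variance $2T$.

Set $f(c)=c^p/2$. For $N\to\infty$ the correlation $C$ and response $R$ obey [14]

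$$
LR=1,\qquad LCL^{\mathsf T}=Q,\qquad L=\partial_t+z-\Sigma,\qquad z=T-p\,\mathcal E. \tag{2}
$$

Here $\Sigma=f''(C)R$, $Q=2T\delta+f'(C)$, and $\mathcal E$ is the energy per spin. Multiplication by a function of $C$ is pointwise, and other products are operator products. Terms supported at the initial time are omitted.

We need three exact identities. Define

$$
A=R-R^{\mathsf T},\qquad W=\tfrac12(\partial_{t'}-\partial_t)C-TA,\qquad \mathbb H Y=LYL^{\mathsf T}-f''(C)Y .
$$

The antisymmetric kernel $W$ measures the violation of FDT. Let $\dot L=[\partial_t,L]$, whose kernel is $(\partial_t+\partial_{t'})L$. Using $LAL^{\mathsf T}=L^{\mathsf T}-L$, and commuting $\partial_t$ through $L$ in (2), we get

$$
\mathbb HA=-2\delta'(t-t'),\qquad \mathbb HW=\tfrac12\big(\dot LCL^{\mathsf T}-LC\dot L^{\mathsf T}\big). \tag{3}
$$

The third identity is the Harada–Sasa relation [12]. With $\tau=t-t'$,

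$$
\partial_\tau W\big|_{\tau=0}=-\dot{\mathcal E}=\dot z/p. \tag{4}
$$

To check it, note that $H$ is harmonic and $\langle\sigma_ib_i\rangle=-T$. Itô's formula then gives $\dot{\mathcal E}=Tz-\langle b_i^2\rangle$. At $t'=t^-$ one has $\partial_t\partial_{t'}C=\langle b_i^2\rangle-2Tz$ and $\partial_tR=-z$, so $\partial_t(\partial_{t'}C-TR)=-\dot{\mathcal E}$. Finally, $W$ differs from $\partial_{t'}C-TR$ by $\frac12(\partial_t+\partial_{t'})C=O(\tau^2)$.

## The different time regimes

We recall the solution of [1]. The plateau value $q$ and the susceptibility $\chi$ satisfy

$$
\chi^2f''(q)=1,\qquad T\chi=1-q,\qquad x=\frac{(p-2)(1-q)}{q}<1 .
$$

In the stationary regime FDT holds and $R\propto\tau^{-1-a}$ at large $\tau$. The exponent $0<a\le\frac12$ solves $\Gamma(1-a)^2/\Gamma(1-2a)=x/2$ [15]. In the aging regime

$$
C=q\,\frac{h(t')}{h(t)},\qquad T^*R=\partial_{t'}C,\qquad T^*=\frac{q}{(p-2)\chi}. \tag{5}
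$$

Near the plateau we write, at fixed $t$,

$$
C=q\Big[1-\frac{\Delta(\tau)}{p-2}\Big],\qquad \int_{t-\tau}^t R(t,s)\,ds=\chi\,[1+F(\tau)].
$$

Set $r=F'$ and $V=\Delta'-xr$, so that FDT reads $V=0$. Then

$$
\Delta=xF+\Omega,\qquad \Omega(\tau)=\int_0^\tau V .
$$

We make three assumptions.

1. The solution of [1] describes the stationary and aging regimes.
2. One slowly varying time scale $1\ll\tau_\beta(t)\ll t$ separates them. On this scale $\Delta$ and $F$ equal $\tau_\beta^{-a}$ times fixed functions of $\tau/\tau_\beta$. The expansions match and can be differentiated. At large argument the scaling functions approach straight lines, with remainders that have finite moments.
3. On this scale the response $r$ is a non-increasing function of $\tau$.

Assumptions 1 and 2 are the scaling picture of [3], with the large-argument behaviour made explicit and no power law imposed on $\tau_\beta$. Assumption 3 is used only to bound $\theta$.

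Let $\phi=\dot h/h$. Matching with (5) gives, at large $\tau$,

$$
r\to\gamma,\qquad \Delta'\to\gamma,\qquad V\to V_\infty=(1-x)\gamma,\qquad\text{where }\gamma=(p-2)\phi .
$$

We describe the approach to these limits by

$$
u=r-\gamma,\qquad U=\int_\tau^\infty u,\qquad V=V_\infty(1-Z),\qquad Z_1=\int_\tau^\infty Z .
$$

In these terms

$$
F=\gamma\tau+F_0-U,\qquad \Delta=\gamma\tau+\Delta_0-xU+V_\infty Z_1, \tag{6}
$$

where $F_0$ is a constant and $\Delta_0=xF_0-V_\infty Z_1(0)$. Below, integrals without limits run over $0<\tau<\infty$.

## Equations for the scaling regime

**The response equation.** Let $\Psi(\tau)=\int_{t-\tau}^t[f''(C)-f''(q)]R\,ds$. For $1\ll\tau\ll\tau_\beta$, FDT gives

$$
\Psi=\Psi_0-\frac{xF^2}{2\chi},\qquad \Psi_0=\frac{f'(1)-f'(q)-(1-q)f''(q)}{T},
$$

with $\Psi_0=0$ at $T=0$. On the plateau $\chi^2f''(C)\simeq1-\Delta$, so $\chi\Psi'=-\Delta r$. Hence

$$
\chi\Psi=\chi\Psi_0-\frac x2F^2-\int_0^\tau\Omega r .
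$$

In Laplace variables, $\hat R=\chi(1+\hat\rho)$ with $\hat\rho=\lambda\hat F$. The equation $LR=1$ becomes

$$
1/\hat R+\hat R/\chi^2=\lambda+z-\lambda\hat\Psi .
$$

The left side is $(2+\hat\rho^2+\dots)/\chi$. The term linear in $\rho$ cancels already for two-time kernels, so treating the products as convolutions costs only a relative error $\tau_\beta/t$. For $\tau>0$ we obtain

$$
\frac{d}{d\tau}\int_0^\tau F(\tau-s)F(s)\,ds=-\varepsilon+\frac x2F^2+\int_0^\tau\Omega r . \tag{7}
$$

Here $z_\infty=2/\chi+\Psi_0$ and

$$
\varepsilon=\chi(z_\infty-z)=p\chi\,(\mathcal E-\mathcal E_\infty)
$$

is the reduced excess energy. Without its last term, (7) is Götze's $\beta$-relaxation equation [16].

At large $\tau$ the left side of (7) tends to

$$
\tfrac12\gamma^2\tau^2+2\gamma F_0\tau+F_0^2-2\gamma\int U ,
$$

and the right side tends to

$$
-\varepsilon+\frac x2(\gamma\tau+F_0)^2+\gamma V_\infty\Big[\frac{\tau^2}{2}-Z_1(0)\tau+\int sZ(s)\,ds\Big]+\int UV .
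$$

The $\tau^2$ terms agree. The linear and constant terms give

$$
(2-x)F_0=-V_\infty Z_1(0),\qquad\text{hence}\qquad \Delta_0=2F_0, \tag{8}
$$

$$
\varepsilon=2\gamma\int U-\frac{2-x}{2}F_0^2+\gamma V_\infty\int\tau Z+\int UV . \tag{9}
$$

**The equations for odd functions.** On the plateau $A=\chi r$ and $W=qV/(p-2)$, both extended to odd functions of $\tau$. Since $\chi L\simeq1-\rho$, the leading order is

$$
\chi^2\,\mathbb Hy=\Delta y-(\rho+\rho^{\mathsf T})y,\qquad \hat\rho=\frac\gamma\lambda+F_0+\int u(s)(e^{-\lambda s}-1)\,ds .
$$

The constant tail $\gamma$ of $\rho$ and the distant past together contribute a term that is smooth on the scale $\tau_\beta$. This term is antisymmetric, so it is linear in $\tau$. The source of $\mathbb HW$ in (3) gives another such term, plus corrections of relative order $\tau_\beta/t$.

By (8), the remaining operator is

$$
\mathcal Hy=(\Delta-\Delta_0)y-\mathcal Ly,\qquad \mathcal Ly=\int u(s)\,[y(\tau+s)+y(\tau-s)-2y(\tau)]\,ds .
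$$

Folding onto $\tau>0$ and using (6) gives

$$
\mathcal Hy=\int k(\tau,s)\,[y(\tau)-y(s)]\,ds+(g+\gamma\tau)\,y, \tag{10}
$$

$$
k(\tau,s)=u(|\tau-s|)-u(\tau+s),\qquad g=(2-x)U+V_\infty Z_1. \tag{11}
$$

Thus $\mathcal Hr$ and $\mathcal HV$ are linear in $\tau$. Their slopes are fixed by the limit $\mathcal Hy\simeq\gamma\tau\,y(\infty)$. Since $\mathcal H1=g+\gamma\tau$, we find

$$
\mathcal Hr=\mathcal H\Delta'=\gamma^2\tau,\qquad \mathcal HV=\gamma V_\infty\tau,\qquad \mathcal HZ=g. \tag{12}
$$

Equations (7) and (12) contain the model only through $x$.

At small $\tau$, $\mathcal H$ maps $\tau^n$ to $c(n)\tau^{n-a}$. The function $c$ is concave by (10), and $c(n)=c(a-1-n)$ because $\mathcal H$ is symmetric. One zero is $n=-1-a$, which corresponds to $r$. The other is therefore $n=2a$. Matching with FDT requires $V/r\to0$, so $V=O(\tau^{2a})$ and $Z(0)=1$.

## Sum rules

Define

$$
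G(\tau)=\int_\tau^\infty g,\qquad G_0=G(0),\qquad \theta=\frac{\gamma}{G_0}\int\tau Z .
$$

The number $\theta$ is dimensionless, and by assumption 2 it does not depend on $t$.

Integrate $\mathcal HZ=g$ over $\tau$. The term containing $k$ vanishes by symmetry, and we get

$$
\theta G_0=\gamma\int\tau Z=\int g\,(1-Z). \tag{13}
$$

Integrating the definition of $g$ gives

$$
(2-x)\int U=G_0\,[1-(1-x)\theta]. \tag{14}
$$

**The excess energy.** Multiply (13) by $V_\infty$ and insert (11). Using $\int Z_1(1-Z)=\int\tau Z-\frac12Z_1(0)^2$ and (8), we find

$$
(2-x)\int UV=x\gamma V_\infty\int\tau Z+\tfrac12(2-x)^2F_0^2 .
$$

When this is substituted in (9), $F_0$ cancels. The remaining terms combine into

$$
\varepsilon=\frac{2\gamma\,G_0}{2-x}. \tag{15}
$$

**The heat current.** Consider

$$
j(\Lambda)=\int_0^\Lambda d\tau\int_\Lambda^\infty ds\;k(\tau,s)\,[r(\tau)V(s)-V(\tau)r(s)]. \tag{16}
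$$

By the symmetry of $k$ and by (12),

$$
j(\Lambda)=\int_\Lambda^\infty(r\,\mathcal HV-V\,\mathcal Hr)\,d\tau=\gamma^2\int_\Lambda^\infty\tau\,(r-\Delta')\,d\tau .
$$

This converges as $\Lambda/\tau_\beta\to0$. Since $r-\Delta'=(1-x)(u+\gamma Z)$, the limit is $\gamma^2(1-x)\big(\int U+\theta G_0\big)$. Equations (14) and (15) turn it into

$$
j=\tfrac12(1-x)(1+\theta)\,\gamma\,\varepsilon. \tag{17}
$$

The current is therefore proportional to the excess energy times the decorrelation rate.

## Matching the different regimes

Take $1\ll\Lambda\ll\tau_\beta$. With $r\propto\tau^{-1-a}$ and $V\propto\tau^{2a}$, the integral (16) is scale invariant and dominated by time differences of order $\Lambda$. It can thus be evaluated from the stationary side as well.

There $W$ is of order $\dot z$, and $\mathbb H$ can be evaluated on the stationary solution, where it is symmetric. The distant past contributes only $O(\gamma^2\Lambda^{1-a})\ll j$. Green's identity on $|\tau|<\Lambda$, together with (3) and (4), gives

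$$
\frac{2q}{(p-2)\chi}\,j=\frac{2\dot z}{p}-B,\qquad B=\int_{-\infty}^{\infty}A\,\mathbb HW\,d\tau. \tag{18}
$$

The term $B$ accounts for heat stored in the fast degrees of freedom. It is of the same order as $\dot z$ and must be kept.

Let tildes denote Fourier transforms, with the plateau constants removed from $C$ and $Q$. Then $\tilde C=|\tilde R|^2\tilde Q$ and $\dot{\tilde R}=-\tilde R^2\dot{\tilde L}$. Inserting the source from (3) gives

$$
B=\int_{-\infty}^\infty\frac{d\omega}{2\pi}\;2\tilde Q\,\mathrm{Im}\tilde R\;\mathrm{Im}\big(\tilde R\dot{\tilde L}\big)
=\int_{-\infty}^\infty\frac{d\omega}{2\pi}\Big[\tilde C\,\mathrm{Re}\,\dot{\tilde L}+\tilde Q\,\mathrm{Re}\,\dot{\tilde R}\Big].
$$

The stationary solution depends on $t$ only through $z$. The first integrand behaves as $|\omega|^{a-1}$ at low frequency and is integrable. We may therefore compute $B/\dot z$ for $z>z_\infty$, where $C$ relaxes exponentially to a plateau $q_z$, and then let $z\downarrow z_\infty$. With $D=f'(C)$,

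$$
B=(1-q_z)\dot z-\int(C-q_z)\,\dot\Sigma+\int\big[D-f'(q_z)\big]\dot R .
$$

FDT gives $T\Sigma=-D'$ and $TR=-C'$. After integration by parts the last two terms sum to $T^{-1}\int(D'\dot C-C'\dot D)$, which vanishes because $D=f'(C)$. Hence $B=(1-q)\dot z$. At $T=0$ the stationary spectrum vanishes and $B=0$, in agreement with this formula.

Now use $2/p-(1-q)=q(2-x)/p$, $\chi\dot z=-\dot\varepsilon$ and $\gamma=(p-2)\phi$. Equations (17) and (18) give

$$
\dot\varepsilon=-K\phi\,\varepsilon,\qquad K=\frac{p\,(1-x)(1+\theta)}{2-x}. \tag{19}
$$

The excess energy is thus a power of the aging function, $\varepsilon\propto h^{-K}$. We show below that $\theta>0$, so $K>0$.

By assumption 2, $\varepsilon\propto\tau_\beta^{-2a}$ and $\phi\propto\tau_\beta^{-1-a}$. Equation (19) then reads

$$
\frac{d}{dt}\,\frac1\phi=\frac{(1+a)K}{2a}.
$$

Therefore $\phi\simeq\nu/t$, with $\nu$ given by the formula in (1), and

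$$
C(t,t')=q\Big(\frac{t'}{t}\Big)^{\nu},\qquad \tau_\beta\propto t^{1/(1+a)},\qquad \mathcal E-\mathcal E_\infty\propto t^{-2a/(1+a)}. \tag{20}
$$

In the notation of [3], $\mu=1$, $\beta=1/(1+a)$, and the plateau has thickness $t^{-\alpha}$ with $\alpha=a/(1+a)$.

## Bounds on the exponent

We now prove the inequalities in (1) for any solution of the scaling equations that satisfies assumption 3. That assumption gives $k\ge0$, $u\ge0$ and $r\ge\gamma>0$.

**A maximum principle.** For $y=r\eta$, equations (10) and (12) give

$$
\mathcal Hy=\int k(\tau,s)\,r(s)\,[\eta(\tau)-\eta(s)]\,ds+\gamma^2\tau\,\eta(\tau).
$$

This is strictly negative at a negative global minimum of $\eta$. Hence $y\ge0$ whenever $\mathcal Hy\ge0$ and $y/r$ has non-negative limits at $0$ and $\infty$.

Applying the principle to $V$ and to $r-\Delta'$ gives $V\ge0$ and $r\ge\Delta'$. In particular, the effective temperature on the plateau stays between $T$ and $T^*$.

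By (6) and (11), $G''=-g'=u+(r-\Delta')\ge0$. So $g$ is non-negative and non-increasing. The principle now applies to $Z$ and gives $Z\ge0$. We have obtained

$$
0\le Z\le1,\qquad g\ge(2-x)U,\qquad 0\le\Delta'\le\gamma+xu. \tag{21}
$$

**A comparison function.** The action of $\mathcal H$ on $G$ can be computed. Since $G''=2r-\Delta'-\gamma$, equation (12) gives $\mathcal HG''=-\gamma g$, that is,

$$
\mathcal LG''=(\Delta-\Delta_0)G''+\gamma g .
$$

The convolution $\mathcal L$ commutes with differentiation, and the odd extension of $G$ jumps by $2G_0$ at the origin. For $\tau>0$ we therefore have $(\mathcal LG)''=\mathcal LG''+2G_0u'$. Integrating twice from infinity gives

$$
\mathcal HG=2G_0U-\mathcal N, \tag{22}
$$

$$
\mathcal N(\tau)=\int_\tau^\infty(s-\tau)\Big\{[\Delta(s)-\Delta(\tau)]\,G''(s)+\gamma g(s)\Big\}\,ds\ge0 .
$$

It follows that

$$
\mathcal H\Big[Z-\frac{2-x}{2G_0}G\Big]\ge g-(2-x)U\ge0 ,
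$$

and the maximum principle yields

$$
Z\ge\frac{2-x}{2}\,\frac{G}{G_0}. \tag{23}
$$

**Upper bound.** By (13), $(1-\theta)G_0=\int gZ$. Since $\int gG=G_0^2/2$, inequality (23) gives $1-\theta\ge(2-x)/4$. This is $\theta\le(2+x)/4$.

**Lower bound.** Put $I=\gamma\int\tau G=\frac\gamma2\int\tau^2g$. Integrating (22) over $\tau$ gives

$$
\tfrac12G_0^2+I=2G_0\int U-\int\mathcal N .
$$

Exchanging the order of integration in $\mathcal N$ gives

$$
\int\mathcal N=I+\int\Delta'\,\Big(\tau G+\frac{\tau^2}{2}g\Big).
$$

Because $g$ is non-increasing, $G+\tau g/2\le G_0$. With the last inequality of (21) and $\int\tau u=\int U$, we obtain

$$
\int\mathcal N\le3I+xG_0\int U .
$$

Combining these relations with (14),

$$
4I\ge(2-x)G_0\int U-\tfrac12G_0^2=G_0^2\Big[\tfrac12-(1-x)\theta\Big].
$$

On the other hand, (13) and (23) give $\theta\ge(2-x)I/(2G_0^2)$. Hence

$$
16\,\theta\ge(2-x)\,[1-2(1-x)\theta],
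$$

which is the lower bound in (1).

For all $0\le x<1$ the bounds imply $\frac1{16}\le\theta\le\frac34$. The two resulting limits on $\nu$ differ by a factor of at most $28/17$, so $\nu$ lies within 25% of their midpoint.

## The case T = 0

The derivation includes gradient descent, for which $x=0$ and $a=\frac12$. The friction term then adds only a $\delta(\tau)$ to (7), which does not affect the sum rules. We recover the energy decay $t^{-2/3}$ and obtain

$$
\nu=\frac{4}{3p\,(1+\theta)},\qquad \frac{8}{9p}\le\nu\le\frac{40}{33p}. \tag{24}
$$

The ratio of the correlation exponent to the energy exponent is $2/[p(1+\theta)]$. This is a relation of the kind asked for in [9], if $\nu$ is identified with the decay exponent of $C(t,0)$, as (5) suggests.

## Comparison with published numerics

For $p=3$ and $T=0$, equation (24) gives $0.296\le\nu\le0.405$. Folena and Zamponi [9] report $0.375$ for the decay of $C(t,0)$ and $0.666$ for that of the energy. Their value corresponds to $\theta\approx0.19$. Our bounds neither confirm nor exclude their conjecture that the exponent is exactly $3/8$.

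For $p=3$ and $T=0.5$, one has $x\approx0.565$ and $a\approx0.448$. We predict $\alpha\approx0.31$, $\beta\approx0.69$ and $0.41\le\nu\le0.63$. The published fits are $\beta\approx0.68$ [6], and $\alpha\approx0.3$, $\beta\approx0.66$ [3]. We know of no measurement of $\nu$ at this temperature.

## Discussion

The estimate $\mu\approx0.96$ in [3] was obtained from $\mu=\alpha+\beta$. The expansion parameter $t^{-\alpha}$ is still about $0.04$ at the longest waiting times used there. Finite-time corrections of that size could account for the difference from $\mu=1$.

Close to the transition $1-x\simeq\frac{2(p-1)}{p-2}\,(T_c-T)/T_c$, so that

$$
\nu\simeq\frac{a\,(p-2)}{(1+a)\,p\,(p-1)(1+\theta)}\;\frac{T_c}{T_c-T},\qquad a\approx0.395 .
$$

The divergence occurs because the heat current (17) vanishes when the slow and fast degrees of freedom have the same temperature. Our expansion requires the finite-time corrections to $x$ to be small compared with $1-x$, so it is not uniform near $T_c$. This is consistent with the broad sub-aging window seen there [3,6].

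The sum rules (15) and (17) and the bounds on $\theta$ are exact consequences of the scaling equations and the stated assumptions. The scaling equations and the balance (18) come from matched asymptotics. We have not proved that the solution of (2) satisfies assumptions 1–3, and we have not found $\theta$ in closed form.

The bounds do not require the scaling solution to be unique. If it is unique up to rescaling, then $\theta$ and $p\nu$ are functions of $x$ alone. At $T=0$, the value measured for $p=3$ would then imply $\nu\approx1.125/p$ for every $p\ge3$.

## Conclusion

The aging function of the spherical $p$-spin model is selected by an energy balance. The excess energy sets the decorrelation rate, and decorrelation sends a proportional heat current to the bath. Two sum rules reduce the constant of proportionality to the single number $\theta$, and a maximum principle bounds that number. The outcome is formula (1), which gives the aging exponent to within 25% throughout the glassy phase. What remains is to compute $\theta(x)$ from (7) and (12) and to justify the scaling assumptions rigorously.
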